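\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Doubly Logarithmic Bounds for Distributed Scheduling]{Doubly Logarithmic Bounds for Distributed Wireless Scheduling in the SINR Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider distributed scheduling of $n$ wireless links in the SINR model, when the only feedback to a sender is an acknowledgment. The best known algorithms use $O(\chi\log n)$ slots, where $\chi$ is the length of an optimal schedule.

For uniform power, we give an algorithm that uses $O(\chi\log\log n+\log^2 n)$ slots in every metric space, and $o(\chi\log n)$ slots whenever $\chi$ is unbounded. This is nearly optimal. Every distributed algorithm has asymptotic ratio $\Omega(\log\log n/\log\log\log n)$, and every memoryless one has asymptotic ratio $\Omega(\log\log n)$. The restriction on the power is needed: under mean power, every acknowledgment-only algorithm requires $\Omega(\chi\log(n/\chi))$ slots.
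\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ senders each have a message for their own receiver, and that all of them share one channel. How close can they come to the shortest possible schedule, if none of them knows anything about the others? We study this question in the \emph{SINR} model of interference, whose worst-case analysis was begun by Moscibroda and Wattenhofer \cite{MW}.

Kesselheim and V\"ocking \cite{KV} gave a backoff algorithm for the problem. Halld\'orsson and Mitra \cite{HM} proved that it finishes in $O(\chi\log n)$ slots, where $\chi$ is the optimum. They also showed that $\Omega(\log n)$ slots may be needed when $\chi=2$. This does not rule out a logarithmic loss that is merely additive, and they asked whether the \emph{asymptotic} ratio can be improved.

The answer turns out to depend on the power assignment. In the basic case of uniform power we reduce the ratio exponentially, to $O(\log\log n)$, and we show that it cannot be reduced to a constant. For mean power and its relatives we show that the logarithmic ratio is optimal.

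\section{Preliminaries and Contributions}

The input is a set $L$ of $n$ links in a metric space with distance $d$. Link $l_v$ has sender $s_v$, receiver $r_v$, length $\ell_v=d(s_v,r_v)$ and power $P_v$. When the links of a set $S$ transmit together, $l_v\in S$ succeeds if and only if
\[
\frac{P_v}{\ell_v^\alpha}\ \ge\ \beta\Big(N+\sum_{l_u\in S\setminus\{l_v\}}\frac{P_u}{d(s_u,r_v)^\alpha}\Big).
\]
Here $\alpha,\beta>0$ are constants and $N\ge0$ is the noise. We assume $P_v/\ell_v^\alpha>\beta N$, with no lower bound on the margin. The set $S$ is \emph{feasible} if all its links succeed. The \emph{scheduling number} $\chi$ is the least number of feasible sets that partition $L$.

Except in Section~\ref{sec:other}, the power is \emph{uniform}: every node uses the same power $P$. Logarithms are binary. The letter $C$ denotes constants that depend only on $\alpha$ and $\beta$ and may change from line to line.

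\paragraph{Distributed algorithms.}
We use the setting of \cite{KV,HM}. Nodes are anonymous, start together, have private coins, and know $n$ up to a polynomial. In each slot a node transmits or listens. A listener receives a message if the SINR condition holds for it, and otherwise learns nothing. Acknowledgments are sent on the same channel.

An algorithm is \emph{ack-only} if each sender stops once it is acknowledged, and until then acts only on $n$, its length, the slot number and its coins. It is \emph{memoryless} if, in addition, the decisions of a sender in different slots are independent. The algorithm of \cite{KV} and ours are both memoryless.

\paragraph{Affectance.}
Let $\hat\rho_v^\alpha=\beta\ell_v^\alpha/(1-\beta N\ell_v^\alpha/P)$. A message sent over $l_v$, in either direction, is received at the listening endpoint $o$ if and only if
\begin{equation}\label{eq:aff}
\sum_z\big(\hat\rho_v/d(z,o)\big)^\alpha\le1 ,
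\end{equation}
where $z$ ranges over the other transmitting nodes. The terms of this sum are the affectances of \cite{GHWW,KV}, before truncation.

We work with a smoothed version of them. A \emph{ball} $b$ is a center together with a radius $\rho_b>0$. Distances between balls are distances between centers. The \emph{load} of a ball $u$ on a ball $b$ is
\[
k(u,b)=\big(1+d(u,b)/\rho_b\big)^{-\alpha}\ \le 1 .
\]
Each link $l_v$ gives two balls, centered at $s_v$ and at $r_v$, both of radius $\rho_v=\max\{\hat\rho_v,\ell_v\}$. Let $V$ be the multiset of these $2n$ balls. For nonnegative weights $\nu$ on $V$, put $k(\nu,b)=\sum_u\nu(u)k(u,b)$. We identify sets with their indicator functions.

By a standard argument, given in the Appendix, $V$ can be partitioned into $m=O(\chi)$ \emph{colors} $S_1,\dots,S_m$ such that
\begin{equation}\label{eq:color}
k(S_c,v)\le2\quad\text{and}\quad d(u,v)>4\max\{\rho_u,\rho_v\}\qquad\text{for all }v\in S_c\text{ and }u\in S_c\setminus\{v\}.
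\end{equation}
The coloring is used only in the analysis.

\subsection{Related Work}

The $O(\log n)$ ratio of \cite{HM} holds in every metric space and for all length-monotone sublinear power assignments. The treatment of acknowledgments for the assignments $P_v=\ell_v^{\gamma\alpha}$ was completed in \cite{HHMW}. For linear power ($\gamma=1$), Fangh\"anel, Kesselheim and V\"ocking \cite{FKV} obtained $O(\chi+\log^2n)$ slots. We know of no earlier distributed algorithm for uniform power whose asymptotic ratio is $o(\log n)$.

In the centralized setting, constant-factor algorithms for finding a largest feasible set \cite{GHWW,HM11} give $O(\log n)$ ratios for scheduling. Halld\'orsson and Tonoyan \cite{HTa,HTb} obtained the ratios $O(\log^*\Delta)$ and $O(\log\log\Delta)$, where $\Delta$ is the spread of the link lengths. These results use non-uniform power and doubling metrics.

The closest lower bound is also in \cite{HTb}; see \cite{HKT} as well. It concerns $0<\gamma<1$, and memoryless algorithms in which all links use the same probabilities. These have asymptotic ratio $\Omega(\log n/\log\log n)$.

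\subsection{Our Contributions}
We prove three theorems.

\begin{theorem}\label{thm:upper}
Under uniform power, in any metric space and with any noise, there is a memoryless ack-only algorithm that with high probability schedules all links in
\[
O\Big(\chi\log\log n+\min\big\{\sqrt\chi\,\log(2\chi),\ \log n\big\}\cdot\log n\Big)
\]
slots, acknowledgments included. The algorithm does not need to know $\chi$.
\end{theorem}

This bound is always $O(\chi\log n)$. It is $o(\chi\log n)$ as soon as $\chi\to\infty$, and by \cite{HM} no improvement is possible for $\chi=2$. Unlike the algorithm of \cite{KV}, ours has constants that depend on $\alpha$ and $\beta$.

One would like to have $O(\chi+\operatorname{polylog}n)$ slots, as for linear power. This is impossible, even for algorithms that listen to the channel.

\begin{theorem}\label{thm:lower}
Assume uniform power and $N>0$. Let $n$ be large and $\log n\le h\le2^{\sqrt{\log n}}$. For every distributed algorithm there are $n$ links on the line, with $\chi=\Theta(h)$, on which it needs $\Omega(\chi\log\log n/\log\log\log n)$ slots with probability at least $1/2$. For memoryless algorithms the bound is $\Omega(\chi\log\log n)$.
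\end{theorem}

One would also like Theorem~\ref{thm:upper} for all the power assignments treated in \cite{HM}. For ack-only algorithms this is impossible too.

\begin{theorem}\label{thm:other}
Let $P_v=\ell_v^{\gamma\alpha}$ with $0<\gamma<1$, and let $N=0$ and $\beta>1$. For all positive integers $z\le n/3$ there are $n$ links on the line, with $z\le\chi\le2z$, on which every ack-only algorithm needs $\Omega(\chi\log(n/z))$ slots in expectation.
\end{theorem}

The analysis of \cite{HM} halves the number of active links every $O(\chi)$ slots. We follow instead the load on every ball, and compare it with a \emph{forecast} computed from an optimal schedule. The comparison is possible because interference under uniform power is nearly transitive. Lemma~\ref{lem:dom} makes this precise. It is a discrete, asymmetric form of the weak maximum principle for quasi-metric kernels in potential theory; see \cite[Section 4]{GV}.

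Section~\ref{sec:alg} proves Theorem~\ref{thm:upper}, with acknowledgments treated in Section~\ref{sec:acks}. Sections~\ref{sec:lower} and~\ref{sec:other} prove Theorems~\ref{thm:lower} and~\ref{thm:other}.

\section{$O(\log\log n)$-Approximate Distributed Scheduling Algorithm}\label{sec:alg}

The algorithm cycles quickly through a short range of transmission probabilities, in the spirit of sawtooth backoff \cite{GT}. Time is divided into \emph{rounds} of two slots. Senders transmit in the first slot. In the second, each receiver that has just heard its sender acknowledges, with power $P$. A link is \emph{active} until its sender hears an acknowledgment.

Below, $c$ is a large constant depending on $\alpha$ and $\beta$, and $\lambda=\lceil c_1\ln n\rceil$. The constant $c_1$ controls the error probability.

\begin{algorithm}[ht]
\caption{Phase$(T,\tau,\kappa)$, run by each active sender}
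\begin{algorithmic}[1]
\FOR{step $t=0,\dots,T-1$}
\FOR{$i=0,\dots,\lceil\log T\rceil$}
\FOR{$\lceil c^2(\tau+\kappa2^{-i})\rceil$ rounds}
\STATE transmit with probability $q_i=1/(c(2^i\tau+\kappa))$, and stop for good if acknowledged
\ENDFOR
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Schedule}
\begin{algorithmic}[1]
\FOR{epoch $\tau=2,4,8,\dots$}
\STATE $\kappa\leftarrow\lceil c\,\tau\log\tau\rceil$
\IF{$\kappa<\lambda$}
\STATE run Phase$(\tau,\tau,\kappa)$ a total of $\lceil\lambda/\tau\rceil$ times
\ELSE
\STATE run Phase$(\lambda,\tau,\lambda)$ once
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

A phase lasts $O(T(\tau\log T+\kappa))$ slots. Its effect is as follows.

\begin{lemma}\label{lem:phase}
Suppose that $n'$ links are active at the start of Phase$(T,\tau,\kappa)$, where $T\ge2$ and $\tau T\ge2m$. The expected number of links active at its end is at most
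\[
Cn'\Big(e^{-T/20}+\min\{(Cm)^T,\ n'T\}\,e^{-\kappa}\Big),
\]
where $C$ does not depend on $c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider an epoch in which $\tau T\ge2m$ and $\tau$ exceeds a suitable constant. Suppose first that $T=\tau$. Then $m\le\tau^2$, so $(Cm)^Te^{-\kappa}\le e^{-\tau}$ for large $c$. Each phase thus multiplies the expected number of active links by at most $e^{-\tau/40}$, and at most $ne^{-\lambda/40}$ are expected to remain after the epoch. If instead $T=\lambda$, at most $Cn(e^{-\lambda/20}+n\lambda e^{-\lambda})$ are expected to remain. In both cases, no link remains with high probability.

Epoch $\tau$ lasts $O(\lambda\tau\log\min\{\tau,\lambda\})$ slots, and this also bounds the total length of the earlier epochs. The first epoch with $T=\lambda$ has $\tau=\tau_1=\Theta(\lambda/\log\lambda)$. If a suitable epoch comes before it, the first such epoch has $\tau=O(\sqrt m)$. The time is then both $O(\lambda\sqrt m\log m)$ and $O(\lambda^2)$. Otherwise $\sqrt m=\Omega(\tau_1)$, so $\lambda^2=O(\lambda\sqrt m\log m)$. There is then a suitable epoch with $\tau=O(\tau_1+m/\lambda)$, and the time is $O(\lambda^2+m\log\lambda)$.
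\end{proof}

We derive Lemma~\ref{lem:phase} from three statements that are proved in the subsections below. From now on, $V$ consists of the balls of the $n'$ links. It inherits a coloring that satisfies \eqref{eq:color}.

The main statement describes a deterministic process in which each ball $w$ loses a $1/H_t(w)$ fraction of its weight in step $t$. We write $(x)_+=\max\{x,0\}$.

\begin{lemma}\label{lem:process}
For every integer $\tau\ge1$ there are numbers $H_t(w)\in(0,\infty]$, for $t\ge0$ and $w\in V$, that are nonincreasing in $t$ and for which the weights $x_t(w)=\prod_{s<t}(1-1/H_s(w))_+$ satisfy
\begin{enumerate}
\item[(a)] $k(x_{t-j},w)\le C2^j\tau\,(H_t(w)+1)$ for all $0\le j\le t$ and $w\in V$;
\item[(b)] $\sum_wx_t(w)\le C|V|\,e^{-(t-m/\tau)/10}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:count}
For every $D\subseteq V$, at most $Cm|D|$ balls $w\in V$ have $k(D,w)\ge1$.
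\end{lemma}

\begin{lemma}\label{lem:ack}
Let $R$ be the set of balls of the active links, in a round where each of them transmits with probability $q$. If an active link has a ball $w$ with $q\,k(R,w)\le4^{-\alpha}/2$, then it transmits and is acknowledged with probability at least $q/2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
A phase can follow the process of Lemma~\ref{lem:process} only when $H_t(w)$ is neither very large nor very small. So put $\theta_t(w)=1$ if $H_t(w)>T$, and $\theta_t(w)=\max\{1/4,\,1-1/H_t(w)\}$ otherwise. Let $y_t(w)=\prod_{s<t}\theta_s(w)$.

Fix $w$ and $t\le T$. Let $s$ be the first step with $H_s(w)<4/3$, or let $s=t$ if there is none before $t$. Since $(1-1/T)^T\ge1/4$, we have $y_t(w)\le4\cdot4^{-(t-s)}x_s(w)$. Hence $y_t\le4\sum_{j=0}^t4^{-j}x_{t-j}$, and Lemma~\ref{lem:process} gives
\begin{equation}\label{eq:y}
k(y_t,w)\le C\tau(H_t(w)+1),\qquad \sum_wy_T(w)\le Cn'e^{-T/20}.
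\end{equation}

Let $R_t$ be the set of balls of the links active at the start of step $t$. Put $Z_t(w)=2e\,(k(y_t,w)+\kappa)+1$. At the start of step $t$, \emph{mark} every active link that has a ball $w$ with $k(R_t,w)>Z_t(w)$. Let $D_t$ consist of the balls of the links marked before step $t$, and let $G_t=R_t\setminus D_t$. We claim that if $Q$ is a set of at most $\kappa$ balls of distinct links, then
\begin{equation}\label{eq:joint}
\Pr(Q\subseteq G_t)\le\prod_{w\in Q}y_t(w).
\end{equation}

We use induction on $t$. Condition on a history in which $Q\subseteq G_t$ and no link of $Q$ is marked at the start of step $t$. To each $w\in Q$ with $H_t(w)\le T$, assign the least $i\ge0$ such that $2^i\ge H_t(w)$. By \eqref{eq:y}, we have $q_i\,k(R_t,w)\le C/c$, so Lemma~\ref{lem:ack} applies to $w$ in the rounds of index $i$.

Suppose that $g$ balls are assigned to $i$, and note that $gq_i\le1/2$. Two given links both transmit with probability $q_i^2$. By inclusion--exclusion, one of the $g$ links stops in such a round with probability at least $gq_i/2-(gq_i)^2/2\ge gq_i/4$, provided that all of them are still active. There are at least $c2^{-i}/q_i$ such rounds. So the probability that all of $Q$ survives the step is at most the product, over the assigned balls $w$, of
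\[
e^{-c2^{-i}/4}\ \le\ \exp\big(-2/\max\{1,H_t(w)\}\big)\ \le\ \theta_t(w),
\]
where we used $c\ge16$. This proves \eqref{eq:joint}.

Next we bound a moment, as in \cite{SSS}. Let $Y$ be the load on $w$ from the sender balls in $G_t$. Expand $Y^\kappa$ and apply \eqref{eq:joint}. Each successive index either is new or repeats one of fewer than $\kappa$ earlier indices, and all loads are at most $1$. Hence $\Ex Y^\kappa\le(k(y_t,w)+\kappa)^\kappa$. The same holds for receiver balls, and Markov's inequality gives
\[
\Pr\big(k(G_t,w)>Z_t(w)-1\big)\le2e^{-\kappa}.
\]
A newly marked link has a ball $w$ for which either this event occurs or $k(D_t,w)\ge1$. By Lemma~\ref{lem:count},
\[
\Ex|D_{t+1}|\le Cm\,\Ex|D_t|+8n'e^{-\kappa},
\]
so $\Ex|D_T|\le Cn'(Cm)^Te^{-\kappa}$. Moreover, if none of these events occurs, then no link is ever marked. Thus also $\Ex|D_T|\le8n'^2Te^{-\kappa}$. Finally, $\Ex|G_T|\le Cn'e^{-T/20}$ by \eqref{eq:y} and \eqref{eq:joint}.
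\end{proof}

\subsection{Domination}

We say that $u$ \emph{covers} $b$ if $\rho_u>\rho_b+d(u,b)$. Two balls that cover a common ball are at distance at most twice their larger radius, so by \eqref{eq:color} they have different colors. The triangle inequality also shows that
\begin{equation}\label{eq:mono}
\rho_b\le\rho_u\ \text{ and }\ d(u,b)\le j\rho_u\quad\Longrightarrow\quad k(\cdot,b)\le(j+1)^\alpha k(\cdot,u).
\end{equation}
In particular, this applies with $j=1$ when $u$ covers $b$.

The next lemma says that if $\nu$ outweighs a set $W$ on $W$ itself, then it does so on every ball that $W$ does not cover.

\begin{lemma}\label{lem:dom}
Suppose that no ball of $W\subseteq V$ covers $b$, and that $k(W,w)\le\varepsilon\,k(\nu,w)$ for all $w\in W$. Then $k(W,b)\le5^\alpha\varepsilon\,k(\nu,b)$.
\end{lemma}

\begin{proof}
Assume $W\ne\emptyset$. Consider the symmetric game in which playing $w\in W$ against $f\in W$ costs $k(w,f)/k(w,b)>0$. It has a symmetric mixed equilibrium \cite{Nash}. Scaling the equilibrium gives weights $\omega\ge0$ on $W$ such that
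\begin{equation}\label{eq:equil}
\sum_f\omega(f)k(w,f)\ge k(w,b)\quad\text{for all }w\in W,\quad\text{with equality if }\omega(w)>0.
\end{equation}
We claim that $\sum_f\omega(f)k(z,f)\le5^\alpha k(z,b)$ for every ball $z$. The lemma follows, because
\[
k(W,b)\le\sum_f\omega(f)k(W,f)\le\varepsilon\sum_f\omega(f)k(\nu,f)\le5^\alpha\varepsilon\,k(\nu,b).
\]

Write $D(u)=\rho_b+d(u,b)$. Let $g$ minimize $d(z,g)/D(g)$ over the support of $\omega$, and let $f$ be any ball in that support. Then $d(z,g)D(f)\le d(z,f)D(g)$. Also $\rho_f\le D(f)$, since $f$ does not cover $b$. Hence
\[
\rho_fD(z)\le\rho_fD(g)+D(f)\,d(z,g)\le(\rho_f+d(z,f))\,D(g).
\]
Furthermore,
\[
d(g,f)D(z)\le4\max\{d(z,f)D(g),\ d(z,g)D(f)\}=4\,d(z,f)D(g).
\]
Indeed, if $D(z)\le2\min\{D(f),D(g)\}$, the inequality follows from $d(g,f)\le d(z,f)+d(z,g)$. Otherwise, since it is symmetric in $f$ and $g$, we may assume $D(g)\le D(f)$. Then $d(z,g)\ge D(z)/2$ and $d(g,f)\le2D(f)$, and it follows again.

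Adding the two bounds gives $(\rho_f+d(g,f))D(z)\le5(\rho_f+d(z,f))D(g)$, that is,
\[
\frac{k(z,f)}{k(z,b)}\le5^\alpha\,\frac{k(g,f)}{k(g,b)} .
\]
Multiply by $\omega(f)$, sum over $f$, and use the equality in \eqref{eq:equil} at $g$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Apply Lemma~\ref{lem:dom} to $W=\{w\in S_c:k(D,w)\ge1\}$ with $\nu=D$ and $\varepsilon=2$, and let $\rho_b\to\infty$. This gives $|W|\le2\cdot5^\alpha|D|$. Now sum over the colors.
\end{proof}

Call a color $c$ \emph{scarce} at $w$ if $k(S_c,w)\le C_0:=4\cdot5^\alpha$. The color of $w$ is scarce at $w$. By \eqref{eq:color} and \eqref{eq:mono}, so is the color of every ball that covers $w$.

\begin{lemma}\label{lem:scarce}
Let $A$ be a set of colors, and let $W$ be a set of balls with colors in $A$, none of which covers $b$. Suppose that at each $w\in W$ at most $p$ colors of $A$ are scarce, and that $k(\nu,w)\ge\xi>0$. Then $k(W,b)\le C\,(p/\xi)\,k(\nu,b)$.
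\end{lemma}

\begin{proof}
We may assume $W\neq\emptyset$, so that $p\ge1$. Sample each color of $A$ independently with probability $1/p$. Let $U$ consist of those $w\in W$ whose own color is sampled and is the only sampled color that is scarce at $w$. Each $w\in W$ lies in $U$ with probability at least $1/(ep)$. No ball of $U$ covers another.

If $U\neq\emptyset$, let $v\in U$ maximize $E=k(U,v)$, and let $c$ be its color. Every $w\in U\setminus S_c$ has $k(S_c,w)>C_0$, and so $k(U\setminus S_c,w)\le(E/C_0)\,k(S_c,w)$. Lemma~\ref{lem:dom} gives
\[
k(U\setminus S_c,v)\le5^\alpha(E/C_0)\,k(S_c,v)\le E/2 .
\]
Hence $E\le2+E/2$, that is, $E\le4$. A second application of Lemma~\ref{lem:dom} gives $k(U,b)\le5^\alpha(4/\xi)\,k(\nu,b)$. Now take expectations.
\end{proof}

\subsection{Bounding the Load}

We now prove Lemma~\ref{lem:process}. Loads are measured in units of $\tau$, so we put $I(\nu,b)=k(\nu,b)/\tau$.

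A \emph{plan} is a vector $a=(a_0,a_1,\dots,a_m)$ with $a_0\ge0$ and $0<a_c\le1$ for $1\le c\le m$. Its \emph{length} and its \emph{residue} are
\[
|a|=a_0+\frac1\tau\sum_{c=1}^ma_c,\qquad \nu_a=e^{-a_0/10}\,V+\sum_{c\ge1:\ a_c<1}\frac{1}{a_c}\,S_c .
\]
One may think of $a_c$ as the time spent on color $c$, with $a_c=1$ removing that color. The \emph{forecast} at a ball $b$ is
\[
F_t(b)=\inf\{I(\nu_a,b):|a|\le t\},
\]
with $F_0(b)=\infty$. Different balls may use different plans.

For a plan with $a_0\ge10$, let $A=\{c\ge1:a_c=1\}$, and write $c\notin A$ for the remaining colors. Put
\[
B(w)=I(\nu_a,w),\qquad M=10+\frac1\tau\sum_{c\notin A}a_c,\qquad M_w=M+\frac1\tau\,\big|\{c\in A:c\text{ is scarce at }w\}\big| .
\]
Such a plan also controls the forecast at earlier times.

\begin{lemma}\label{lem:back}
Let $|a|\le t$ and $a_0\ge10$. If $\Delta$ is an integer with $\sqrt{MB(w)}\le\Delta\le M_w/10$, then $\Delta<t$ and $F_{t-\Delta}(w)\le C\Delta$.
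\end{lemma}

\begin{proof}
It suffices to shorten the plan by $\Delta$ while keeping the load of its residue on $w$ at most $C\Delta$.

If $\Delta\le M/2$, subtract $5$ from $a_0$ and halve $a_c$ for all $c\notin A$. The length drops by $M/2$, and the new load is at most $2B(w)\le2\Delta^2/M\le\Delta$.

If $\Delta>M/2$, then at least $8\Delta\tau$ colors of $A$ are scarce at $w$. Set $a_c=1/2$ for $6\Delta\tau$ of them. This saves length $3\Delta$ and adds at most $12C_0\Delta$ to the load. Next let $\phi=2\Delta/M>1$. Replace $a_c$ by $\min\{1,\phi a_c\}$ for all $c\notin A$, and add $10\ln\phi$ to $a_0$. This costs length at most $\phi M=2\Delta$, and it reduces the original load to at most $B(w)/\phi\le\Delta/2$.
\end{proof}

We can now define the process. Let $\eta\le1/2$ be a small constant and $K\ge1/\eta$ a large one, both chosen below. Starting from $x_0=V$, put
\[
I_t(b)=I(x_t,b),\qquad H_t(b)=\eta F_t(b)+I_t(b)/K,\qquad x_{t+1}(w)=x_t(w)\,(1-1/H_t(w))_+ .
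\]
These quantities are nonincreasing in $t$. Write $I_t(b)=I_t^+(b)+I_t^-(b)$, where $I_t^+(b)$ is the contribution of the balls that cover $b$. The invariant that we shall prove is
\begin{equation}\label{eq:inv}
I_t^-(b)\le\eta^2K\,H_t(b)\qquad\text{for all balls }b .
\end{equation}

The covering balls need separate treatment, since Lemma~\ref{lem:dom} does not bound their load. The invariant implies that this load changes slowly. In the next two lemmas, $C$ does not depend on $\eta$ or $K$.

\begin{lemma}\label{lem:slow}
If \eqref{eq:inv} holds at time $s$, then every $w\in V$ satisfies
\[
H_s(w)\le2\eta F_s(w)+2I_s^+(w)/K\qquad\text{and}\qquad I_s^+(w)-I_{s+1}^+(w)\le C\eta K .
\]
\end{lemma}

\begin{proof}
The first bound follows from $H_s\le\eta F_s+\eta^2H_s+I_s^+/K$. For the second, let $\mu=\max\{1,I_s^+(w)/K\}$. By \eqref{eq:mono}, each $u$ that covers $w$ has $H_s(u)\ge2^{-\alpha}I_s^+(w)/K$. It therefore loses at most a $2^\alpha/\mu$ fraction of its weight in step $s$.

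The covering balls with $H_s(u)>\mu/\eta$ decrease $I^+_s(w)$ by at most $I_s^+(w)\,\eta/\mu\le\eta K$. Among the other covering balls, let $u^*$ have the largest radius. Each of them has $k(u,u^*)\ge3^{-\alpha}$ and does not cover $u^*$. By \eqref{eq:inv}, their total weight divided by $\tau$ is at most $3^\alpha I_s^-(u^*)\le3^\alpha\eta K\mu$. So they decrease $I_s^+(w)$ by at most $6^\alpha\eta K$.
\end{proof}

\begin{lemma}\label{lem:inv}
For suitable constants $\eta$ and $K$, the invariant \eqref{eq:inv} holds at all times.
\end{lemma}

\begin{proof}
It is trivial for $t=0$. Let $t\ge1$ and assume it at all earlier times. We show that for every ball $b$ and every plan with $|a|\le t$,
\begin{equation}\label{eq:goal}
I_t^-(b)\le C\,I(\nu_a,b)+C(\eta K)^{-4}I_t(b).
\end{equation}
This suffices. Take the infimum over plans, and choose $K$ so large that $C\le\eta^3K$ and $C(\eta K)^{-4}\le\eta^2$.

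If $a_0<10$, then $I_t(b)\le I(V,b)\le e\,I(\nu_a,b)$. So assume $a_0\ge10$. The balls with colors outside $A$ contribute at most $B(b)$ to $I_t^-(b)$. It remains to treat the set $W$ of balls that have colors in $A$ and do not cover $b$.

\emph{The weight of one ball.} Let $w\in W$, and let $\sigma(w)$ be the part of $I_t^+(w)$ that comes from colors in $A$. Each color has at most one ball that covers $w$. By Cauchy--Schwarz,
\[
I_t^+(w)-\sigma(w)\le\frac1\tau\sum_{c\notin A}\min\{1,k(S_c,w)\}\le\frac1\tau\sum_{c\notin A}\sqrt{k(S_c,w)}\le\sqrt{MB(w)} .
\]
Put $\Delta_w=\sqrt{MB(w)}+\sigma(w)/(\eta K)$, so that $I_t^+(w)\le\eta K\Delta_w$. For every integer $\Delta$ in $[\Delta_w,M_w/10]$, Lemmas~\ref{lem:back} and~\ref{lem:slow} give
\[
H_{t-\Delta}(w)\le2\eta F_{t-\Delta}(w)+\frac2K\big(I_t^+(w)+C\eta K\Delta\big)\le C\eta\Delta .
\]
We fix $\eta$ so that this is at most $\Delta/4$. Step $t-\Delta$ then multiplies the weight of $w$ by at most $(1-4/\Delta)_+\le(1-1/\Delta)^4$. The product over $\Delta$ telescopes, and $\lfloor M_w/10\rfloor\ge M_w/20$. Hence $x_t(w)\le(20\Delta_w/M_w)^4$, which holds trivially if the range contains no integer. Since also $x_t(w)\le1$, we obtain
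\begin{equation}\label{eq:two}
x_t(w)\le C\min\Big\{1,\frac{MB(w)}{M_w^2}\Big\}^2+C(\eta K)^{-4}\Big(\frac{\sigma(w)}{M_w}\Big)^4 .
\end{equation}
We sum the two terms separately, with coefficients $k(w,b)/\tau$. For $i\ge0$, let $W_i$ consist of the $w\in W$ with $2^iM\le M_w<2^{i+1}M$. At most $2^{i+1}M\tau$ colors of $A$ are scarce at such a ball.

\emph{The first term.} For $j\ge0$, let $W_{ij}$ consist of the $w\in W_i$ for which the minimum in \eqref{eq:two} lies in $(2^{-j-1},2^{-j}]$. They have $B(w)\ge2^{-j-1}4^iM$. Lemma~\ref{lem:scarce} with $\nu=\nu_a$ gives $I(W_{ij},b)\le C2^{j-i}B(b)$. The first term therefore contributes at most $C\sum_{i,j}4^{-j}2^{j-i}B(b)\le CB(b)$.

\emph{The second term.} For a ball $u$ with color in $A$, define
\[
\rk(u)=\frac1\tau\,\big|\{u'\in V:\ u'\text{ has its color in }A,\ \rho_{u'}\ge\rho_u,\ d(u,u')\le2\rho_{u'}\}\big| .
\]
The balls counted here have distinct colors, by \eqref{eq:color}. If $u$ covers $w$, then each of them has $d(u',w)\le3\rho_{u'}$, so its color is scarce at $w$ by \eqref{eq:mono}. Thus $\rk(u)\le M_w$.

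Now list the balls with colors in $A$ that cover $w$, by decreasing radius. The $h$th of them has rank at least $h/\tau$. It follows that $\sigma(w)\le M_w$, and that the balls of rank less than $\zeta$ contribute at most $\zeta$ to $\sigma(w)$, for any $\zeta>0$.

For $j\ge0$, let $W'_{ij}$ consist of the $w\in W_i$ with $\sigma(w)/M_w\in(2^{-j-1},2^{-j}]$. Let $\nu_{ij}$ be the restriction of $x_t$ to the balls with color in $A$ and rank in $[2^{i-j-2}M,\ 2^{i+1}M]$. By the preceding remarks, $I(\nu_{ij},w)\ge2^{i-j-2}M$ for all $w\in W'_{ij}$. Lemma~\ref{lem:scarce} gives $I(W'_{ij},b)\le C2^jI(\nu_{ij},b)$. For fixed $j$, a rank lies in at most $j+4$ of these intervals, so $\sum_iI(\nu_{ij},b)\le(j+4)I_t(b)$. The second term therefore contributes at most
\[
C(\eta K)^{-4}\sum_{j\ge0}16^{-j}\,2^j(j+4)\,I_t(b)\le C(\eta K)^{-4}I_t(b).
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:process}]
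The constants $\eta$ and $K$ are now fixed, and we absorb them into $C$.

Part (a) is trivial for $t=0$. For $t\ge1$, choose a plan with $|a|\le t$ and $I(\nu_a,w)\le2F_t(w)$. If $j\ge a_0$, then $I_{t-j}(w)\le I(V,w)\le2e^{j/10}F_t(w)$. If $j<a_0$, subtracting $j$ from $a_0$ shows that $F_{t-j}(w)\le2e^{j/10}F_t(w)$. Lemma~\ref{lem:slow} then gives
\[
I_{t-j}(w)\le KH_{t-j}(w)\le Ce^{j/10}F_t(w)+2I_t^+(w)+Cj .
\]
In both cases $I_{t-j}(w)\le C2^j(H_t(w)+1)$.

Part (b) is trivial for $t\le m/\tau$. For larger $t$, take a ball $b$ so large that no $u\in V$ covers it and $k(u,b)\ge1/2$ for all $u\in V$. Then \eqref{eq:inv} gives $I_t(b)\le CF_t(b)$. The plan with $a_0=t-m/\tau$ and $a_1=\dots=a_m=1$ shows that $F_t(b)\le|V|e^{-a_0/10}/\tau$.
\end{proof}

\subsection{Acknowledgments}\label{sec:acks}

Because $V$ contains a ball at both ends of each link, one estimate handles both the message and its acknowledgment.

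\begin{proof}[Proof of Lemma~\ref{lem:ack}]
Let $l_v$ be the link, and let $R'$ be the set of balls of the other links that transmit in this round. It is independent of the coin of $l_v$. By Markov's inequality, $k(R',w)\le4^{-\alpha}$ with probability at least $1/2$. Suppose that this holds.

Then every $z\in R'$ has $d(z,w)\ge3\rho_v$. As $\ell_v\le\rho_v$, the center of $z$ is at distance at least $d(z,w)-\rho_v\ge(d(z,w)+\rho_v)/2$ from both endpoints of $l_v$. In both slots of the round, every interfering node is the center of a ball of $R'$. So the sum in \eqref{eq:aff} is at most $2^\alpha k(R',w)\le1$ in both slots.
\end{proof}

\section{Doubly Logarithmic Lower Bound for Distributed Scheduling}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. The memoryless case is the easier one, since a single transmission probability suits groups of only one size. A general algorithm may correlate its decisions over time. To handle this, we add links that jam a large group whenever a smaller group is being served.

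Fix an algorithm and a time bound $T\le h\log n$. Put $\delta=2^{-3\sqrt{\log n}}$ and $D=\lceil\delta^{-2}\rceil$. For large $n$ we have $T\delta\le2^{-\sqrt{\log n}}$ and $T(1-\delta)^D\le\delta$.

Scale distances so that $(P/\beta N)^{1/\alpha}=1$. As the length of a link tends to $1$, its radius $\hat\rho$ tends to infinity. We use such links, placed more than $1$ apart from each other. A node can then hear only its own partner.

Say that a link is \emph{touched} in the first slot in which one of its endpoints hears the other. Its \emph{pattern} is the set of slots $t\le T$ in which some endpoint would transmit if neither ever heard anything. A link follows its pattern up to and including the slot in which it is touched. Patterns are independent, and the distribution $\mu_\rho$ of a pattern depends only on the radius $\rho=\hat\rho$ of the link. By compactness, there is an arbitrarily fast-growing sequence of radii
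\[
1\ll\rho_1'\ll\rho_1\ll\rho_2'\ll\rho_2\ll\cdots
\]
whose pattern distributions are pairwise within total variation distance $\delta$.

The construction takes a depth $p\le(\log n)^{1/3}$ and, for each $i\le p$, sizes $u_i\geq1$ and $w_i\ge0$ and an index $0\le i^-<i$. Let $X_0$ be empty. The instance $X_i$ consists of
\begin{itemize}
\item a group $U_i$ of $u_i$ links of radius $\rho_i$ and a group $W_i$ of $w_i$ links of radius $\rho_i'$, all placed in $[0,3n]$;
\item $D$ copies of $X_{i^-}$, spread evenly over $[\rho'_i/4,\rho_i'/2]$;
\item $D$ copies of $X_{i-1}$, spread evenly over $[\rho_i/4,\rho_i/2]$.
\end{itemize}
Say that a link \emph{blocks} another if it lies within the radius of the latter. A link of $U_i$ is blocked by all other links of $X_i$. A link of $W_i$ is blocked by the other links of $U_i\cup W_i$ and by the copies of $X_{i^-}$ in the second item. No link in a copy is blocked from outside that copy.

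If the radii grow fast enough, the links that do not block a given link contribute less than $1$ to \eqref{eq:aff} in total. So a message reaches a listening partner exactly when no blocking link transmits. In particular, the copies evolve independently, as they would in isolation.

Scheduling $W_i$ and the copies of $X_{i^-}$ alongside the copies of $X_{i-1}$ shows that
\[
u_i+\chi(X_{i-1})\le\chi(X_i)\le u_i+\max\{\chi(X_{i-1}),\ w_i+\chi(X_{i^-})\}.
\]
We shall always have $w_i\le\sum_{i^-<j<i}u_j$, and then $\chi(X_i)=\sum_{j\le i}u_j$ by induction. All group sizes will be $O(h)$, so $|X_p|=O(h)\,(3D)^p=n^{o(1)}$. We pad the final instance to $n$ links with distant isolated links.

Let $Z_i$ be the set of slots $t\le T$ in which some node of $X_i$ transmits with probability at least $\delta$; that is, the event that $X_i$ is not silent has probability at least $\delta$. Then $\emptyset=Z_0\subseteq Z_1\subseteq\cdots$. Let $\Pi_i(t)$ be the set of patterns that contain $t$ and have all their earlier slots in $Z_i$.

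\begin{lemma}\label{lem:g}
Let $g_i(t)$ be the probability that a link of $W_i$ is touched in slot $t$. Then
\begin{enumerate}
\item[(a)] $g_i(t)\le\delta$ unless $t\in Z_i\setminus Z_{i^-}$;
\item[(b)] $g_i(t)\le w_i\,\mu_{\rho_i'}(\Pi_i(t))+T\delta$;
\item[(c)] $g_i(t)\le\exp\big(-u_i\,\mu_{\rho_i}(\Pi_{i-1}(t))\big)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the case $t\notin Z_i$ is immediate. If $t\in Z_{i^-}$, the $D$ blocking copies of $X_{i^-}$ are all silent with probability at most $(1-\delta)^D\le\delta$.

For (b), with probability at least $1-T\delta$, no node of $X_i$ transmits in a slot $s\le T$ outside $Z_i$. In that case a link touched in slot $t$ has its pattern in $\Pi_i(t)$.

For (c), with probability at least $1-\delta$, some copy of $X_{i-1}$ transmits in every slot of $Z_{i-1}$. In that case a link of $U_i$ with pattern in $\Pi_{i-1}(t)$ is not touched before slot $t$. It therefore transmits in slot $t$ and blocks $W_i$.
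\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the algorithm finishes within $T$ slots with probability at least $1/2$. Each group has at most one link touched per slot.

\emph{General algorithms.} Let $J$ be the largest integer with $J^{3J}\le(\log n)^{1/3}$. Then $J=\Theta(\log\log n/\log\log\log n)$. Put $\Gamma=J^3$, $p=\Gamma^J-1$ and $z=\lceil h/\Gamma^J\rceil$. The \emph{level} of an index $i\le p$ is the largest $j$ such that $\Gamma^j$ divides $i$. For $i$ of level $j$, let
\[
i^-=i-\Gamma^j,\qquad w_i=z(\Gamma^j-1),\qquad u_i=z\lceil\Gamma^j/J\rceil .
\]
The condition on $w_i$ holds, since every $u_{i'}$ is at least $z$. There are $(\Gamma-1)\Gamma^{J-1-j}$ indices of level $j$, for $0\le j<J$. Hence
\[
zp\le\chi=\sum_iu_i\le2z\Gamma^J,\qquad \sum_iw_i\ge(J-1)z\Gamma^J/2 .
\]
Also, if $i^-<i'<i$, then $i'$ has lower level than $i$, so $u_i\ge J^2w_{i'}$.

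We claim that $\sum_ig_i(t)\le3$ for every slot $t\le T$. Call $i$ \emph{live} if $g_i(t)>\delta$. By Lemma~\ref{lem:g}(a), every live $i$ has $i^-<i_0\le i$, where $i_0$ is the least index with $t\in Z_{i_0}$. So each level has at most one live index.

Suppose that $i'<i$ are both live and that $g_{i'}(t)>1/J$. Then $i^-<i'<i$ and $\Pi_{i'}(t)\subseteq\Pi_{i-1}(t)$. By Lemma~\ref{lem:g}(b) and the choice of the radii,
\[
\mu_{\rho_i}(\Pi_{i-1}(t))\ge\frac{1/J-T\delta}{w_{i'}}-\delta\ge\frac1{2Jw_{i'}} .
\]
Lemma~\ref{lem:g}(c) now gives $g_i(t)\le e^{-J/2}+\delta\le1/J$. Thus at most one index has $g_i(t)>1/J$, and $\sum_ig_i(t)\le1+J\cdot(1/J)+p\delta\le3$, as claimed.

On the other hand, $\sum_tg_i(t)\ge w_i/2$ for every $i$. Therefore $3T\ge\frac12\sum_iw_i=\Omega(J\chi)$.

\emph{Memoryless algorithms.} We may assume that $h$ is a power of two. For each power of two $z$ in $[h/(\log n)^{1/3},h]$, build $X_p$ with $p=h/z$, $u_i=z$, $w_i=0$ and $i^-=0$. Place these $\Theta(\log\log n)$ instances far apart. Their union has $\chi=h$.

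Fix $z$. Let $f_i(t)$ be the probability that a link of $U_i$ is touched in slot $t$, with at least $z/2$ links of $U_i$ untouched at the start of that slot. Then $\sum_tf_i(t)\ge z/4$. As in Lemma~\ref{lem:g}(a), we have $f_i(t)\le\delta$ unless $t\in Z_i\setminus Z_{i-1}$, and this holds for at most one $i$.

If the untouched senders of $U_i$ transmit with probability $q$ in slot $t$, then $f_i(t)\le zq(1-q)^{z/2-1}\le zq\,e^{-zq/4}$. Here $q$ is within $\delta$ of the probability $q_t$ used at radius $\rho_1$, and the function $xe^{-x/4}$ is $1$-Lipschitz on $[0,\infty)$. Summing over $i$ and $t$ gives
\[
h/4\le\sum_{t\le T}zq_t\,e^{-zq_t/4}+T(p+h)\delta .
\]
The last term is $o(h)$. For each $t$, the sum of $zq_te^{-zq_t/4}$ over all powers of two $z$ is $O(1)$. Summing over $z$ therefore gives $T=\Omega(h\log\log n)$.
\end{proof}

The noise serves only to keep nodes from overhearing other links. For ack-only algorithms, the same proof applies when $N=0$ and $\beta>1$. Make acknowledgments free, put the senders at the stated positions, and shrink the intervals $[\rho/4,\rho/2]$ by the factor $1-\beta^{-1/\alpha}$.

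\section{Tight Bound for Other Power Assignments}\label{sec:other}

When $P_v=\ell_v^{\gamma\alpha}$ with $0<\gamma<1$, interference is no longer transitive, and the links can be made to play an online coloring game. To prove Theorem~\ref{thm:other}, we combine a variant of the forests of cliques of Albers and Schraink \cite{AS}, which go back to Bean \cite{Bean}, with a placement on the line like that of \cite{HTb}. We let acknowledgments be free, which can only help the algorithm.

Let $\mathcal F_0$ be the empty forest. The forest $\mathcal F_i$ consists of three copies of $\mathcal F_{i-1}$ and a new vertex of \emph{level} $i$. The new vertex becomes the parent of all roots of the third copy. Thus $\mathcal F_i$ has fewer than $3^i$ vertices.

\begin{lemma}\label{lem:embed}
The vertices of $\mathcal F_i$ can be replaced by groups of $z$ identical links on the line, with lengths depending only on the level, so that the following holds. A transmitting link succeeds if and only if no other link transmits in its own group or in the group of a child.
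\end{lemma}

\begin{proof}
We may take $n\geq z3^i$. Let $\Theta$ be large in terms of $n$, and give the links of level $j$ length $\Theta^j$. A link $l_u$ whose sender is at distance $x$ from the receiver of $l_v$ has affectance $\beta(\ell_u^\gamma\ell_v^{1-\gamma}/x)^\alpha$ on $l_v$. A link succeeds if and only if the total affectance on it is at most $1$.

We place each tree with root of level $j$ in an interval of length $2\Theta^j$, by induction on $j$. The senders of the root go to $-\Theta^j$ and its receivers go to $0$. For each $j'<j$, let $x_{j'}=\Theta^{\gamma j'+(1-\gamma)j}$. The subtrees whose roots are children of level $j'$ are spread over $[x_{j'}/2,x_{j'}]$, with gaps at least $x_{j'}/(4n)$. They fit because $x_{j'}\ge\Theta^{1-\gamma}\Theta^{j'}$.

A link has affectance at least $\beta>1$ on the other links of its group, and on the links of its parent. All other affectances tend to $0$ as $\Theta\to\infty$:
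\begin{itemize}
\item that of a deeper descendant on the root is at most $\beta(2\Theta^{-\gamma})^\alpha$;
\item that of the root on a descendant is at most $\beta\Theta^{-(1-\gamma)\alpha}$;
\item that between different child subtrees is at most $\beta(4n\Theta^{-(1-\gamma)})^\alpha$.
\end{itemize}
Finally, place the different trees far apart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Use $\mathcal F_i$ with $i=\lfloor\log_3(n/z)\rfloor$, padded with isolated links. Separating even and odd depths shows that $z\le\chi\le2z$. We may assume that the algorithm finishes almost surely.

Let $Y_j$ be the set of slots in which the root links of $\mathcal F_j$ succeed. By Lemma~\ref{lem:embed}, a subtree evolves independently of everything outside it. So the three copies of $\mathcal F_{j-1}$ in $\mathcal F_j$ give independent sets $Y,Y',Y''$, each distributed as $Y_{j-1}$. The links of the new vertex succeed in a set $Y^*$ of $z$ slots, which is disjoint from $Y''$. Since $Y_j=Y\cup Y'\cup Y^*$,
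\[
|Y_j|-|Y|\ \ge\ \tfrac12\big(|Y'\setminus Y|+|Y^*\setminus Y|\big)\ \ge\ \tfrac12\big(|Y'\setminus Y|+z-|Y\setminus Y''|\big).
\]
By symmetry, $|Y'\setminus Y|$ and $|Y\setminus Y''|$ have the same expectation. Hence $\Ex|Y_j|\ge\Ex|Y_{j-1}|+z/2$. The expected number of slots is thus at least $iz/2$.
\end{proof}

\section{Conclusions}

For memoryless algorithms under uniform power, the best asymptotic ratio is $\Theta(\log\log n)$. For ack-only algorithms under $P_v=\ell_v^{\gamma\alpha}$ with $0<\gamma<1$, it is $\Theta(\log n)$.

Several gaps remain. For general algorithms under uniform power, our bounds differ by a factor of $\log\log\log n$. We do not know whether the additive term in Theorem~\ref{thm:upper} is optimal. Theorem~\ref{thm:other} does not cover algorithms that overhear other links. Neither lower bound applies when nodes can sense the carrier, and it would be interesting to know whether carrier sensing allows a constant asymptotic ratio.

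\appendix
\section*{Signal Strengthening}

We construct a coloring that satisfies \eqref{eq:color}, using the technique of \cite{HW}. Put $a(u,v)=(\rho_v/d(s_u,r_v))^\alpha$. We have $\rho_v^\alpha\le\max\{1,1/\beta\}\,\hat\rho_v^\alpha$. So by \eqref{eq:aff}, every link $l_v$ of a feasible set has $\sum_{u\ne v}a(u,v)\le\max\{1,1/\beta\}$ within that set.

Order the links of the set. Put each into the first class whose current members contribute at most $10^{-\alpha}/2$ to its sum. This creates $O(1)$ classes. Then split each class in the same way, in the reverse order. We obtain $O(1)$ classes in which $\sum_{u\ne v}a(u,v)\le10^{-\alpha}$ for every member $l_v$.

Let $l_u$ and $l_v$ be distinct links of one class, and let $\rho=\max\{\rho_u,\rho_v\}$. Then $d(s_u,r_v)\ge10\rho_v$ and $d(s_v,r_u)\ge10\rho_u$. The four distances between an endpoint of $l_u$ and an endpoint of $l_v$ differ from each other by at most $2\rho$. Hence each of them is at least $8\rho$, and at least $d(s_u,r_v)/2$. The load of a ball of $l_u$ on a ball of $l_v$ is therefore at most $2^\alpha a(u,v)$.

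Let the sender balls of each class form one color, and its receiver balls another. These colors satisfy \eqref{eq:color}. Applying this to each slot of an optimal schedule gives $m=O(\chi)$ colors.

\end{document}
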